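\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\cat}[1]{\mathsf{#1}}
\def\A{\mathcal{A}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\def\dd{\mathbf{d}}
\def\yy{\mathbf{y}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\End{\mathrm{End}}
\def\Hilb{\mathrm{Hilb}}
\def\Coh{\mathrm{Coh}}
\def\ad{\mathrm{ad}}

\title{Points and curves on quantum Fermat quintic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
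Y.-H. Liu expressed the degree zero Donaldson--Thomas invariants of the generic quantum Fermat quintic threefold through a signed count of colored plane partitions. We extend this theorem to all quantum Fermat quintics and, up to finitely many rational functions in each degree, to curves of every degree. For points and for lines we determine the series completely, and we give a closed formula for the plane partition factors. For every non-commutative quintic we also show that the series of points is not a product of MacMahon type, and that the reduced series of lines is not rational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Donaldson--Thomas (DT) invariants \cite{Tho00} count points and curves on a Calabi--Yau threefold. Two general facts about them were conjectured in \cite{MNOP}. The series counting points is a power of $M(-t)$, where $M(t)=\prod_{n\geq1}(1-t^n)^{-n}$ is the MacMahon function \cite{BF08}. The series counting curves in a given class is this power times a rational function \cite{Bri11,Toda20}. We determine what replaces these facts for the quantum Fermat quintic threefolds of Kanazawa \cite{Kan15}.

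Such a threefold is defined by a graded algebra
\[
\CC\langle t_0,\ldots,t_4\rangle\Big/\Big(\sum_k t_k^5,\ t_it_j-q^{n_{ij}}t_jt_i\Big),
\]
where $q$ is a primitive fifth root of unity and $(n_{ij})$ is a skew-symmetric matrix over $\FF_5$ whose rows have equal sums. With $x_i=t_i^5$, it gives a sheaf of algebras $\A$ of rank $625$ on $X=\{\sum x_i=0\}\cong\PP^3$. Liu \cite{Liu19} defined DT invariants of the schemes $\Hilb^{dm+n}(\A)$ of $\A$-module quotients of $\A$ with Hilbert polynomial $m\mapsto dm+n$. We write
\[
Z^{\A}_d(t)=\sum_{n\in\ZZ}\chi\big(\Hilb^{dm+n}(\A),\nu\big)\,t^n .
\]
Here $\nu$ is the Behrend function \cite{Beh09} of the moduli space of $\A$-modules, evaluated at the kernel of the quotient (see Remark~\ref{rmk:nu}).

Say that three distinct indices $i,j,k$ \emph{commute} if $n_{ij}+n_{jk}+n_{ki}=0$. The threefold is \emph{generic} if no triple commutes. The main theorem of \cite{Liu20} states that in the generic case
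\[
Z^{\A}_0(t)=Z^{Q,W}(t)^{10}\,M(-t^5)^{-50},
\]
where $Z^{Q,W}$ is a signed count of colored plane partitions, for which a closed formula was left open. To our knowledge, neither the other quintics nor any $d>0$ has been treated since.

We need a family of series containing $Z^{Q,W}$. For $s\in\ZZ/5$ let
\[
P_s(\yy)=\sum_{\pi}\ \prod_{(i,j,k)\in\pi}y_{s+i+j+3k},
\]
summed over plane partitions $\pi\subset\ZZ_{\geq0}^3$. Put $\langle\dd,\dd\rangle=\sum_s(d_s^2-2d_sd_{s+1}-d_sd_{s+3})$. For $f\in\ZZ^5$ define
\begin{equation}\label{eq:Zf}
z_f(\dd)=(-1)^{f\cdot\dd+\langle\dd,\dd\rangle}\,[\yy^{\dd}]\prod_sP_s^{f_s},
\qquad Z^f(t)=\sum_{\dd}z_f(\dd)\,t^{|\dd|}.
\end{equation}
Three cases will occur often, of which the first is Liu's $Z^{Q,W}$:
\[
\begin{aligned}
Z&=Z^{(1,1,1,1,1)}=1+5t+5t^2+\cdots,\\
Z'&=Z^{(0,2,1,2,0)}=1-3t-11t^2+\cdots,\\
Z''&=Z^{(0,3,0,1,1)}=1+5t-11t^2+\cdots.
\end{aligned}
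\]
We first remove the genericity assumption.

\begin{theorem}\label{thm:points}
For every quantum Fermat quintic threefold, the number $\ell$ of commuting triples is $0$, $2$, $3$ or $10$, and
\[
Z_0^{\A}(t)=Z(t)^a\,M(-t)^b\,M(-t^5)^c,
\qquad
\begin{array}{c|rrrr}
\ell&0&2&3&10\\ \hline
a&10&4&3&0\\
b&0&-20&-40&-200\\
c&-50&-40&-35&0
\end{array}
\]
\end{theorem}

The case $\ell=10$ is the commutative quintic. Our main theorem covers all Hilbert polynomials for which the invariants are defined.

\begin{theorem}\label{thm:curves}
For every quantum Fermat quintic threefold and every $d\geq0$,
\[
Z_d^{\A}(t)=M(-t)^b\,M(-t^5)^c\sum_{\mathbf f}R_{d,\mathbf f}(t)\,Z^{f_1}(t)\cdots Z^{f_a}(t).
\]
The sum runs over finitely many tuples $\mathbf f=(f_1,\ldots,f_a)$ with $f_i\in\ZZ^5$ and $|f_i|=5$, and
\[
R_{d,\mathbf f}\in\QQ\big[t^{\pm1},\ (1-(-t)^j)^{-1}:1\leq j\leq d\big].
\]
\end{theorem}

We do not determine $R_{d,\mathbf f}$ in general. For $\ell=10$ that would amount to counting the curves of all degrees and genera on the quintic. We do determine it in the first non-trivial degree $d=5$, which is the degree of a line.

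\begin{theorem}\label{thm:lines}
Suppose $\ell\neq10$. Then $Z^{\A}_d=0$ unless $5\mid d$, and
\[
Z_5^{\A}(t)=\frac{25\,t}{(1+t)^2}\,M(-t)^b\,M(-t^5)^c\cdot
\begin{cases}
5Z^8(Z')^2+10Z^7(Z')^2Z'',&\ell=0,\\
6Z^2(Z')^2+4Z^3Z'',&\ell=2,\\
6Z^2Z'+(Z'')^3,&\ell=3.
\end{cases}
\]
\end{theorem}

Thus the three non-commutative types have virtually $375$, $250$ and $175$ lines, in place of the classical $2875$.

Next we give a closed formula for all the series $Z^f$. A \emph{column} $\sigma=(s,N)$, with $s\in\ZZ/5$ and $N\geq1$, is the word $s,s+3,\ldots,s+3(N-1)$. Let $\dd(\sigma)\in\ZZ^5$ record how often each letter occurs in it. For columns $\sigma=(s,N)$ and $\tau$, put
\[
B_{\sigma\tau}=c_s-2c_{s+1}+c_{s+2},
\]
where $c_r$ counts the letter $r$ among the last $N$ letters of $\tau$ (among all of them, if $\tau$ is shorter).

\begin{theorem}\label{thm:closed}
For every $f\in\ZZ^5$,
\[
Z^f(t)=\sum_m(-1)^{f\cdot\dd+\langle\dd,\dd\rangle}\,t^{|\dd|}\,
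\det\big(p_\tau\delta_{\sigma\tau}+B_{\sigma\tau}m_\tau\big)
\prod_\tau\frac1{m_\tau}\binom{p_\tau+m_\tau-1}{m_\tau-1}.
\]
Here $m$ runs over the finitely supported functions from columns to $\ZZ_{\geq0}$, the determinant and the product are indexed by the support of $m$, and
\[
\dd=\sum_\sigma m_\sigma\dd(\sigma),\qquad p_\tau=f\cdot\dd(\tau)-\sum_\sigma m_\sigma B_{\sigma\tau}.
\]
\end{theorem}

Finally, these formulas cannot be brought to their commutative shape.

\begin{theorem}\label{thm:sharp}
Suppose $\ell\neq10$.
\begin{enumerate}
\item[(a)] $Z^{\A}_0$ is holomorphic on the unit disc and has a zero in $(-1,0)$. Hence, if $Z_0^{\A}=\prod_n(1-t^n)^{b_n}$, then $\limsup|b_n|^{1/n}>1$.
\item[(b)] $Z^{\A}_5/Z^{\A}_0$ is not a rational function.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:points} follows the strategy of \cite{Liu20}, with local models obtained uniformly in the quantum parameters. For curves we view $\A$ as an orbifold with discrete torsion, as Berenstein and Leigh did \cite{BL}. We then use the Hall algebra method of Bridgeland \cite{Bri11} and Toda \cite{Toda20}. Our rationality argument is adapted from Beentjes, Calabrese and Rennemo \cite{BCR}. They prove that rank one stable pair series on Calabi--Yau orbifolds are rational, and compare them with DT series under the hard Lefschetz condition. That condition fails here, and Theorem~\ref{thm:sharp}(b) shows that reduced DT series need no longer be rational.

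Theorem~\ref{thm:closed} comes from a condensation recursion in the style of Kuo \cite{Kuo}, solved by Lagrange inversion as in \cite{KNT}. Such recursions, called T-systems, are applied to colored plane partitions in the recent preprint \cite{TS}, whose full text was not available to us. We claim no originality for the recursion, and Theorem~\ref{thm:closed} may overlap with that work.

\subsection*{Notations}
The ground field is $\CC$, and modules are coherent left modules. We write $\chi(Y,\nu)$ for a weighted Euler characteristic and $\chi(\sh E,\sh F)$ for the Euler form. The sum of the entries of a vector $f$ is $|f|$, and $\one=(1,\ldots,1)$. If $\sh F$ has Hilbert polynomial $dm+n$, we call $d$ its \emph{degree} and put $n(\sh F)=n$.

\section{Quivers with potential}\label{sec:quiver}

Let $G$ be a finite abelian group, with character group $\hat G$ written additively. Let $\rho_1,\rho_2,\rho_3\in\hat G$ have sum zero, and let $\kappa\in\CC^*$. Consider
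\[
J=\frac{\CC\langle w_1,w_2,w_3\rangle}{(w_1w_2-\kappa w_2w_1,\ w_2w_3-\kappa w_3w_2,\ w_3w_1-\kappa w_1w_3)}\rtimes G,
\]
where $G$ acts on $w_k$ by $\rho_k$. This is the Jacobi algebra of the quiver with vertices $s\in\hat G$, arrows $s\to s+\rho_k$ and potential $W=w_1w_2w_3-\kappa w_2w_1w_3$. Let $e_s$ be the idempotent of the vertex $s$.

Put $\langle\dd,\dd\rangle=\sum_sd_s^2-\sum_{s,k}d_sd_{s+\rho_k}$. Define $P_s$ using the colors $s+i\rho_1+j\rho_2+k\rho_3$, and $z_f(\dd)$ by \eqref{eq:Zf}. The introduction deals with $\hat G=\ZZ/5$ and $(\rho_k)=(1,1,3)$.

For $f\geq0$, let $M^{f,\dd}$ be the scheme of quotients of $\bigoplus_s(Je_s)^{\oplus f_s}$ with dimension vector $\dd$. Let $M_0^{f,\dd}$ be the locus where all $w_k$ are nilpotent. The next statement is well known for $\kappa=1$ \cite{You10,MR10}, and the case of $Z^{Q,W}$ is in \cite{Liu20}.

\begin{proposition}\label{prop:quiver}
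If $\nu$ is the Behrend function of $M^{f,\dd}$, then
\[
\chi(M_0^{f,\dd},\nu)=\chi(M^{f,\dd},\nu)=z_f(\dd).
\]
\end{proposition}

\begin{proof}
Consider the torus that rescales $w_1,w_2,w_3$ and each summand $Je_s$. Its weight spaces in $\bigoplus(Je_s)^{\oplus f_s}$ are one-dimensional. So its fixed points are the tuples of plane partitions counted by $[\yy^\dd]\prod P_s^{f_s}$, and they lie in $M_0^{f,\dd}$. Since $\nu$ is constant on orbits, it remains to evaluate $\nu$ at a fixed point.

The scheme $M^{f,\dd}$ is the critical locus of $\mathrm{Tr}\,W$ on the smooth moduli space of framed representations without relations, which has dimension $D=f\cdot\dd-\langle\dd,\dd\rangle$. By \cite{Beh09}, $\nu=(-1)^D(1-\chi(F))$, where $F$ is the Milnor fibre. The circle rescaling $w_1$ fixes the point and acts on $\mathrm{Tr}\,W$ with weight one, so the monodromy of $F$ is trivial. By A'Campo's theorem \cite{AC}, the Lefschetz number of the monodromy at a critical point is zero. Hence $\chi(F)=0$. This also holds if $\mathrm{Tr}\,W$ vanishes identically, since then $F$ is empty.
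\end{proof}

\section{Local models and simple modules}

\subsection{The four types}
Let $\epsilon_0,\ldots,\epsilon_4$ be the standard basis of $\FF_5^5$, and $\Lambda=\{\xi:\sum\xi_i=0\}$. The exponents of monomials give a $\Lambda$-grading of $\A$. Elements of degrees $\xi$ and $\xi'$ commute up to the factor $q^{\omega(\xi,\xi')}$, where $\omega(\xi,\xi')=\sum n_{ij}\xi_i\xi'_j$. The condition on row sums says that $\one$ lies in the radical $\Lambda^\perp\subset\Lambda$ of $\omega$.

For $S\subset\{0,\ldots,4\}$, let $\Lambda_S\subset\Lambda$ consist of the vectors supported in $S$. Since
\begin{equation}\label{eq:triple}
\omega(\epsilon_j-\epsilon_i,\epsilon_k-\epsilon_i)=n_{ij}+n_{jk}+n_{ki},
\end{equation}
a triple $S$ commutes exactly when $\omega|_{\Lambda_S}=0$. For $|S|\geq2$, let $X_S\subset X$ be the stratum where the non-zero coordinates are those in $S$. If $S=\{i,j\}$, it is a point $p_{ij}$. We call $p_{ij}$ \emph{special} if no commuting triple contains $\{i,j\}$. From now on $a$ denotes the number of special points. If $\omega=0$, then $\ell=10$ and $a=0$.

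\begin{lemma}\label{lem:types}
Suppose $\omega\neq0$. After a permutation of the indices, $\Lambda^\perp$ is spanned by $\one$ and one of
\[
v=(0,1,2,3,4),\qquad(0,1,1,4,4),\qquad(0,0,0,1,4).
\]
We have $\omega|_{\Lambda_S}\neq0$ for $|S|\geq4$. The triple complementary to $\{l,m\}$ commutes if and only if $v_l=v_m$. In the three cases, $(\ell,a)$ equals $(0,10)$, $(2,4)$, $(3,3)$.
\end{lemma}

\begin{proof}
As $\Lambda/\FF_5\one$ has dimension three, $\omega$ has rank two and $\Lambda^\perp=\langle\one,v\rangle$. If two entries of $v$ agree, we may assume that they are zero. The other three have sum zero, so up to order and scaling they are $(0,1,4)$ or $(1,1,3)$. Since $(0,0,1,1,3)+2\cdot\one=2(1,1,4,4,0)$, we obtain the list.

Next, $\omega|_{\Lambda_S}\neq0$ if and only if $\Lambda_S\to\Lambda/\Lambda^\perp$ is onto. The kernel consists of the vectors in $\langle\one,v\rangle$ that vanish outside $S$. It has dimension one if $|S|=4$. If $|S|=3$, it is non-zero exactly when $v_l=v_m$. In particular, $p_{ij}$ is special if and only if $v$ takes distinct values at the other three indices. The counts follow.
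\end{proof}

\subsection{Twisted sheaves}\label{sec:twisted}
Let $Y\subset\PP^4$ be the commutative Fermat quintic, and $\pi:Y\to X$ the map $x_i=t_i^5$. After rescaling its graded pieces, $\A$ is $\pi_*\sh O_Y$ with the product twisted by the cocycle $q^{\omega/2}$. In particular $H^0(\A)=\CC$ and $H^1(\A)=0$. Let
\[
H=\{h\in\FF_5^5/\FF_5\one:\ h\cdot\xi=0\text{ for all }\xi\in\Lambda^\perp\}
\]
act on $Y$ by $t_i\mapsto q^{h_i}t_i$. This action preserves the volume form.

The twisted group algebra of $\Lambda/\Lambda^\perp$ is a matrix algebra $\End(V)$, with $\dim V=5$ if $\omega\neq0$. The dual group $H$ acts on it by conjugation, through a Heisenberg extension $\tilde H\subset\mathrm{GL}(V)$ of $H$, in such a way that
\[
\A\cong(\pi_*\sh O_Y\otimes\End V)^H.
\]
If $\omega=0$, we take $\tilde H$ to be trivial.

A \emph{twisted sheaf} is an $\tilde H$-equivariant coherent sheaf $\tilde{\sh F}$ on $Y$ on which the center of $\tilde H$ acts as on $V^*$. The only irreducible representation with this central character is $V^*$. Thus $\sh O_Y\otimes V^*$ is a projective generator locally over $X$, and Morita theory identifies twisted sheaves with $\A$-modules $\sh F$, by $\pi_*\tilde{\sh F}=\sh F\otimes V^*$. It follows that $\Coh(\A)$ is a Calabi--Yau-$3$ category, as shown in \cite{Kan15}. For $\dim\sh F\leq1$, the degree of $\sh F$ is the degree of $\tilde{\sh F}$ in $\PP^4$, and
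\begin{equation}\label{eq:serre}
h^i(\tilde{\sh F})=(\dim V)\,h^i(\sh F),\qquad
\Ext^{\leq1}(\sh F,\A)=0,\qquad\Ext^2(\sh F,\A)=H^1(\sh F)^*.
\end{equation}

\begin{remark}\label{rmk:nu}
Let $\sh I\subset\A$ with $\dim\A/\sh I\leq1$. By \eqref{eq:serre}, $\Hom(\sh I,\A)=\CC$. So the Hilbert scheme injects into the moduli space of modules with scalar endomorphisms, and $\nu$ is pulled back from there. Liu's obstruction theory is pulled back along the same map, which by \cite[Proposition~6.3]{Liu19} is an open immersion.

Our proofs do not use that proposition. When $H^1(\A/\sh I)=0$, one sees directly that $\nu$ is the Behrend function of the Hilbert scheme. Indeed, then $\Ext^1(\sh I,\A)=0$, so by base change the inclusion extends, uniquely up to a unit, to every deformation of $\sh I$. The map is therefore \'etale at $\sh I$. This covers $d=0$ and, by Proposition~\ref{prop:lines}, all the cases of Theorem~\ref{thm:lines}.
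\end{remark}

\subsection{Local models}
A \emph{local model} at $p\in X$ is a finite $\sh O(\CC^3)$-algebra $B$ such that $\A$ and $B$ become isomorphic on a common \'etale neighborhood of $(X,p)$ and $(\CC^3,0)$. The moduli stacks of finite length modules are then \'etale locally isomorphic near the modules supported at $p$ and at $0$. The same holds for the Hilbert schemes of points, so the Behrend functions agree there.

\begin{proposition}\label{prop:local}
At $p\in X_S$ there is a local model $B$ of the following form, in which the modules supported at $0$ are those on which $w_1,w_2,w_3$ are nilpotent.
\begin{enumerate}
\item[(a)] If $\omega|_{\Lambda_S}\neq0$, then $B=M_5(\CC[w_1,w_2,w_3])^{\oplus5^{|S|-3}}$.
\item[(b)] If $\omega|_{\Lambda_S}=0$, then $B=J$, with $G=\Lambda_S$. If $p$ is special, then $\hat G\cong\ZZ/5$ with $(\rho_k)=(1,1,3)$. Otherwise one of the $\rho_k$ is zero.
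\end{enumerate}
\end{proposition}

\begin{proof}
Fix $i\in S$. Where $x_i\neq0$, the algebra $\A$ is generated by the $u_j=t_jt_i^{-1}$, subject to their commutation rules and $u_j^5=x_j/x_i$. For $j\in S\setminus\{i\}$ the function $x_j/x_i$ has a fifth root on an \'etale neighborhood of $p$. Dividing $u_j$ by it, we get $g_j$ with $g_j^5=1$.

As coordinates at $p$, take the $x_j/x_i$ with $j\notin S$ and $|S|-2$ further functions. We obtain a local model generated by the $g_j$ and by three elements $w_k$, namely the $u_j$ with $j\notin S$ and the further coordinates. Its only relations are $g_j^5=1$ and the commutation rules given by the $\Lambda$-degrees. We may multiply each $w_k$ by a monomial in the $g_j$, which changes its degree by an arbitrary element of $\Lambda_S$.

(a) Here $\Lambda=\Lambda_S+\Lambda^\perp$, so we can make all $w_k$ central. The $g_j$ generate a twisted group algebra of $\Lambda_S$ whose commutator form has rank two. It is a sum of $5^{|S|-3}$ copies of $M_5(\CC)$.

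(b) Here the $g_j$ generate the group $G=\Lambda_S$. Since $\one=\sum_{j\neq i}(\epsilon_j-\epsilon_i)$, we can arrange that the degrees $\xi_k$ of the $w_k$ have sum $\one$. Then
\[
\omega(\xi_1,\xi_2)=\omega(\xi_2,\xi_3)=\omega(\xi_3,\xi_1),
\]
and the characters $\rho_k=\omega(-,\xi_k)$ of $G$ have sum zero. So $B=J$. If $|S|\geq3$, some $\xi_k$ lies in $\Lambda_S$, and $\rho_k=0$. If $|S|=2$, then by \eqref{eq:triple} all $\rho_k$ are non-zero exactly when $p$ is special. In that case they are $(1,1,3)$, up to scaling and a cyclic permutation.
\end{proof}

\subsection{Numerical classes}
At a special point $p$ there are five simple modules $E_{p,s}$, $s\in\ZZ/5$, each of length one. Their labeling is determined up to rotation by $\dim\Ext^1(E_{p,s},E_{p,s+1})=2$. Rotating $f$ does not change $Z^f$.

We take classes in $K(\Coh(\A))\otimes\QQ$ modulo the radical of the Euler form. They are constant in connected flat families. So $\eta=[\A\otimes\sh O_p]/625$ does not depend on $p\in X$. It satisfies $\chi(\A,\eta)=1$, and $\chi(\sh F,\eta)=0$ if $\dim\sh F\leq1$. Let $U$ be the union of the strata with $\omega|_{\Lambda_S}\neq0$, which is open.

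\begin{lemma}\label{lem:classes}
A module of length $n$ supported away from the special points has class $n\eta$. At a special point, $\sum_s[E_{p,s}]=5\eta$. If $\sh F$ has degree $d$, then $[\sh F(1)]=[\sh F]+d\eta$.
\end{lemma}

\begin{proof}
For the first claim, it suffices to show that all simple modules at a non-special point $p$ have the same class, because they are the composition factors of $\A\otimes\sh O_p$. If $\omega=0$ they are points of $Y$, and this is clear.

Let $\omega\neq0$. Over $U$, the algebra $\A$ is Azumaya over its center. The complement of $U$ has codimension at least two, so $H^0(U,\A)=\CC$. The spectrum of the center over $U$ is therefore connected, which settles the case $p\in U$. Any other non-special point lies on the line $x_l=x_m=0$ of a commuting triple $\{i,j,k\}$, say with $x_i\neq0$. The simple modules there are killed by $u_l$ and $u_m$. They are points of the irreducible commutative curve $1+u_j^5+u_k^5=0$, so again have the same class.

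The second claim holds because each $e_sJ$ has rank $125$ over $\CC^3$. For the third, restrict $\sh F(1)$ to a general plane and use the first.
\end{proof}

\section{Computation in degree zero}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
For $p\in X_S$, let $Z_S(t)$ be the $\nu$-weighted generating series of the quotients of $\A$ supported at $p$. We compute it from Propositions~\ref{prop:local} and~\ref{prop:quiver}.

Quotients of $M_5(\CC[w_1,w_2,w_3])$ of length $5n$ correspond, by Morita equivalence, to quotients of $\CC[w_1,w_2,w_3]^{\oplus5}$ of length $n$. Taking $G$ trivial and $f=5$, we see that they contribute $M(-t^5)^5$. Quotients of $J$ correspond to $f=\one$. If one $\rho_k$ is zero, the other two are opposite, so $\langle\dd,\dd\rangle$ is even. Hence
\[
Z_S(t)=\begin{cases}
M(-t^5)^{5^{|S|-2}}&\text{if }\omega|_{\Lambda_S}\neq0,\\
Z(t)&\text{if $p$ is special},\\
M(-t)^{5^{|S|-1}}&\text{otherwise}.
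\end{cases}
\]

Near a quotient supported at several points, the Hilbert scheme is \'etale locally the product of the Hilbert schemes for the separate points, and $\nu$ is multiplicative. The space of $k$ distinct ordered points of $X_S$ has Euler characteristic $k!\binom{\chi(X_S)}{k}$. Integrating over supports as in \cite{BF08,Liu20}, we obtain
\[
Z_0^{\A}=\prod_SZ_S^{\chi(X_S)}.
\]
For $|S|\geq3$, the stratum $X_S$ is the complement in $(\CC^*)^{|S|-2}$ of a copy of a stratum with one index fewer. So $\chi(X_S)=(-1)^{|S|}$.

If $\omega=0$, we get $b=50-250+625-625=-200$. Otherwise Lemma~\ref{lem:types} gives
\[
b=5(10-a)-25\ell,\qquad c=-5(10-\ell)+125-125.\qedhere
\]
\end{proof}

\section{Curves of arbitrary degree}

\subsection{The Hall algebra}
Let $\cat B\subset D^b(\Coh(\A))$ be the tilted heart consisting of the complexes $\sh E$ in degrees $-1,0$ such that $\dim\sh H^0(\sh E)\leq1$ and $\sh H^{-1}(\sh E)$ has no non-zero submodule of dimension $\leq1$. The modules of dimension $\leq1$ form a Serre subcategory of $\cat B$. Such a module has slope $n/d$, which is $\infty$ if $d=0$. Semistable modules with a given Hilbert polynomial form a bounded family \cite{Sim94}.

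A locally constructible set $\cat C$ of objects has a characteristic function $\delta_{\cat C}$ in Joyce's Hall algebra of $\cat B$. The product $\delta_{\cat C}*\delta_{\cat C'}$ parameterizes exact sequences with subobject in $\cat C$ and quotient in $\cat C'$. We use two standard results.
\begin{enumerate}
\item[(H1)] The virtually indecomposable elements form a Lie subalgebra. It contains $\delta_{\cat C}$ if the objects of $\cat C$ have only scalar endomorphisms. It contains $\log\delta_{\cat C}$ if $\cat C$ consists of the semistable modules of one slope, or of the finite length modules supported in a constructible subset of $X$, together with $0$. See \cite[Theorem~8.7]{Joy07}.
\item[(H2)] There is a homomorphism $\Psi$, respecting classes, from this Lie algebra to the Lie algebra over $\QQ$ with basis $\lambda^\gamma$ and bracket
\[
[\lambda^\beta,\lambda^\gamma]=(-1)^{\chi(\beta,\gamma)}\chi(\beta,\gamma)\,\lambda^{\beta+\gamma}.
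\]
For objects with scalar endomorphisms, $\Psi(\delta_{\cat C})=-\sum_\gamma\chi(\cat C_\gamma,\nu)\lambda^\gamma$. See \cite[Theorem~5.14]{JS12}.
\end{enumerate}
Besides Serre duality, (H2) requires the Behrend function identities of Joyce and Song. For complexes they follow from a $(-1)$-shifted symplectic structure on the moduli stack, by the proof of \cite[Theorem~2.6]{Toda20}; see \cite{BCR} for orbifolds and \cite{Bu} for a general form. This structure exists here by \cite[Theorem~2.5]{PTVV}. Indeed, by \S\ref{sec:twisted} our stack is open in the stack of perfect complexes on the smooth proper Calabi--Yau stack $[Y/\tilde H]$. Both results also hold for quivers with potential, with the antisymmetrized Euler form of the quiver \cite[\S7]{JS12}.

For $\cat C$ as in the last part of (H1), put $\Phi_{\cat C}=\exp(\ad\,\Psi(\log\delta_{\cat C}))$. Then, for virtually indecomposable $g$,
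\begin{equation}\label{eq:conj}
\Psi(\delta_{\cat C}*g*\delta_{\cat C}^{-1})=\Phi_{\cat C}\Psi(g).
\end{equation}

\subsection{A wall-crossing identity}
Let $\cat T$ consist of the modules of dimension $\leq1$ whose Harder--Narasimhan slopes all lie in $(0,\infty]$. It is closed under quotients and extensions. We consider three sets of objects of $\cat B$:
\begin{itemize}
\item $\cat H$ consists of the $\sh I[1]$ with $\sh I\subset\A$ and $\dim\A/\sh I\leq1$;
\item $\cat E$ consists of the $\sh E$ with $\sh H^{-1}(\sh E)[1]\in\cat H$ and $\sh H^0(\sh E)\in\cat T$;
\item $\cat L\subset\cat E$ consists of the objects with no non-zero subobject in $\cat T$.
\end{itemize}
Each $\sh E\in\cat E$ has a filtration
\begin{equation}\label{eq:filt}
\sh G\subset\sh I[1]\subset\sh E\quad\text{with factors}\quad\sh G=\A/\sh I,\quad\A[1],\quad\sh T=\sh H^0(\sh E).
\end{equation}
Put $\alpha=[\A[1]]$. By the degree of $\sh E$ and by $n(\sh E)$ we mean those of the class $[\sh E]-\alpha=[\sh G]+[\sh T]$.

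In bounded degree $d$, the number $n(\sh G)$ is bounded below. Indeed, $\A$ is a sum of line bundles $\sh O_X(-k)$, so $\sh G$ is filtered by $625$ sheaves $\sh O_C(-k)$, where $C\subset\PP^3$ has dimension $\leq1$ and degree $\leq d$. The genus bound gives $\chi(\sh O_C)\geq-d^2$. Hence the parts of $\cat T$, $\cat H$ and $\cat E$ on which the degree and $n$ are bounded above have finite type. We work in the corresponding completion of the Hall algebra.

\begin{lemma}\label{lem:hall}
We have $\delta_{\cat H}*\delta_{\cat T}=\delta_{\cat T}*\delta_{\cat L}$.
\end{lemma}

\begin{proof}
The left side is $\delta_{\cat E}$, by the uniqueness of the truncation sequence. Consider an exact sequence $0\to\sh F\to\sh E\to\sh E'\to0$ with $\sh F\in\cat T$. It gives
\[
0\to\sh H^{-1}(\sh E)\to\sh H^{-1}(\sh E')\to\sh F\to\sh H^0(\sh E)\to\sh H^0(\sh E')\to0.
\]
By \eqref{eq:serre}, an embedding of $\sh H^{-1}(\sh E)$ in $\A$ extends to a map $\sh H^{-1}(\sh E')\to\A$. Its kernel has dimension $\leq1$, so it is zero. It follows that $\sh E\in\cat E$ if and only if $\sh E'\in\cat E$. In particular $\cat L$ is constructible in each class, since its complement in $\cat E$ is the image of the stack of such sequences with $\sh F\neq0$.

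Now let $\sh F\subset\sh E$ with $\sh F\in\cat T$ and $\sh E\in\cat E$. By \eqref{eq:serre}, $\sh F\cap\sh I[1]$ lies in $\sh G$, and the quotient of $\sh F$ by it lies in $\sh T$. So such subobjects satisfy the ascending chain condition. They are closed under sums, so there is a largest one. It is the only one whose quotient lies in $\cat L$. Hence the right side is also $\delta_{\cat E}$.
\end{proof}

\begin{lemma}\label{lem:bounded}
The objects of $\cat L$ have only scalar endomorphisms. Those of a given degree $d$ form a bounded family. The only one of degree zero is $\A[1]$.
\end{lemma}

\begin{proof}
An endomorphism of $\sh E\in\cat L$ acts on $\sh I[1]$ by a scalar. After subtracting this scalar, it factors through a map $\sh T\to\sh E$, which must be zero.

By boundedness and Serre vanishing, there is $\mu_0>0$ such that $H^1$ vanishes on all semistable modules of degree $\leq d$ and slope $>\mu_0$. Let $\sh T'\subset\sh T$ be the part of the Harder--Narasimhan filtration with slopes in $(\mu_0,\infty]$. By \eqref{eq:serre}, the extension $\sh E/\sh G$ of $\sh T$ by $\A[1]$ splits over $\sh T'$. So $\sh E$ contains a module that is an extension of $\sh T'$ by $\sh G$. This module has no non-zero submodule in $\cat T$, whence $n(\sh G)+n(\sh T')\leq0$. Therefore $n(\sh E)\leq\mu_0d$, which proves boundedness. If $d=0$, the same module has finite length and must vanish, and $\sh T'=\sh T$.
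\end{proof}

Let $\Phi_\mu$, $\Phi_p$ and $\Phi'$ be the operators $\Phi_{\cat C}$ for, respectively, the semistable modules of slope $\mu<\infty$, the modules supported at a special point $p$, and the finite length modules supported elsewhere. Harder--Narasimhan filtrations and the decomposition by supports factor $\delta_{\cat T}$ accordingly. Put $L=-\Psi(\delta_{\cat L})$. By Lemma~\ref{lem:hall} and \eqref{eq:conj},
\begin{equation}\label{eq:wall}
-\Psi(\delta_{\cat H})=\Phi'\prod_p\Phi_p\,(L_\infty),\qquad L_\infty=\prod_{0<\mu<\infty}\Phi_\mu\,(L),
\end{equation}
where smaller slopes act first. In bounded degree, the relevant slopes form a discrete set.

\subsection{Evaluating the operators}
In this subsection $\gamma$ ranges over the classes $\alpha+\beta$, with $\beta$ in the group generated by $\eta$ and the modules of dimension $\leq1$. Then $\chi(\eta,\gamma)=1$. Define an operator $z$ by $z\lambda^\gamma=-\lambda^{\gamma+\eta}$. It commutes with each $\ad\,\lambda^\beta$, because $\chi(\beta,\eta)=0$.

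\begin{lemma}\label{lem:rational}
The degree $d$ part of $L_\infty$ is a finite sum $\sum_\gamma r_\gamma(z)\lambda^\gamma$, where $r_\gamma\in\QQ[z,(1-z^j)^{-1}:1\leq j\leq d]$ is expanded at $z=0$.
\end{lemma}

\begin{proof}
Let $L_{m,d}$ be the degree $d$ part of $\prod_{0<\mu\leq m}\Phi_\mu(L)$, for $m\in\ZZ_{\geq0}$. It is a finite sum by Lemma~\ref{lem:bounded}. Tensoring with $\sh O_X(m)$ identifies the semistable modules of slopes $\mu$ and $\mu+m$. It sends a class $\beta$ of degree $j$ to $\beta+mj\eta$, and
\[
[\lambda^{\beta+mj\eta},\lambda^\gamma]=(-1)^{\chi(\beta,\gamma)}\big(\chi(\beta,\gamma)+mj\big)\,z^{mj}\lambda^{\beta+\gamma}.
\]
Only finitely many classes of degree $\leq d$ and slope in $(0,1]$ occur. Therefore
\[
L_{m+1,d}-L_{m,d}=\sum_{j=1}^dz^{mj}D_j(m)L_{m,d-j},
\]
where the operator $D_j(m)$ is polynomial in $m$, commutes with $z$, and preserves finite sums.

We claim that $L_{m,d}=c_0+\sum_{j=1}^dz^{mj}c_j(m)$, where the $c_j(m)$ are polynomials in $m$ whose coefficients, like $c_0$, are finite sums of the stated form. This is clear for $d=0$. By induction on $d$, the displayed difference is a combination of terms $m^kz^{mj}$ with $1\leq j\leq d$. Summing these over $m$ proves the claim. Letting $m\to\infty$ leaves $c_0$.
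\end{proof}

For a special point $p$, put $f_p(\gamma)=\big(\chi(E_{p,s},\gamma)\big)_s\in\ZZ^5$. Then $f_p(\alpha)=\one$, and $|f_p(\gamma)|=5$ by Lemma~\ref{lem:classes}. Write $\dd_p=\sum_sd_s[E_{p,s}]$.

\begin{lemma}\label{lem:special}
We have $\Phi_p\lambda^\gamma=\sum_\dd z_{f}(\dd)\,\lambda^{\gamma+\dd_p}$, where $f=f_p(\gamma)$.
\end{lemma}

\begin{proof}
Let $\cat N$ be the set of modules supported at $p$. By Proposition~\ref{prop:local}, we may identify them with the nilpotent $J$-modules, compatibly with Behrend functions. By Serre duality, their Euler form is the antisymmetrized Euler form of the quiver. Expanding the exponential, we find
\[
\Phi_p\lambda^\gamma=\sum_\dd(-1)^{f\cdot\dd}\,C_\dd(f)\,\lambda^{\gamma+\dd_p},
\]
with polynomials $C_\dd$ that depend only on the quiver with potential. The function $(-1)^{f\cdot\dd}z_f(\dd)$ is also polynomial in $f$. So it suffices to compare the two polynomials for $f\geq0$.

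Add to the quiver a vertex $\infty$, with $f_s$ arrows from $\infty$ to $s$. Its simple module satisfies $\chi(E_{p,s},E_\infty)=f_s$, so the same polynomials describe the action of $\Phi_{\cat N}$ on $\lambda^{[E_\infty]}$. Let $\cat H_f$ be the set of nilpotent representations generated by a one-dimensional space at $\infty$. Then
\[
\delta_{\cat H_f}*\delta_{\cat N}=\delta_{\cat N}*\delta_{\{E_\infty\}},
\]
since both sides give all nilpotent representations of dimension one at $\infty$. Now apply \eqref{eq:conj} for this quiver, and Proposition~\ref{prop:quiver}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $\mathrm{sp}$ be the linear map $\lambda^\gamma\mapsto t^{n(\gamma)}$. It turns $z$ into multiplication by $-t$, and sends the degree $d$ part of $-\Psi(\delta_{\cat H})$ to $Z_d^{\A}$.

By Lemma~\ref{lem:classes}, $\Phi'$ involves only multiples of $\eta$. As $\chi(\eta,\gamma)=1$, we have $\Phi'\lambda^\gamma=\sum_nc_n\lambda^{\gamma+n\eta}$, with $c_n$ independent of $\gamma$. Also, $f_p(\gamma)$ is unchanged when we add the class of a finite length module supported away from $p$. Lemma~\ref{lem:special} therefore gives
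\begin{equation}\label{eq:sp}
\mathrm{sp}\Big(\Phi'\prod_p\Phi_p\,\lambda^\gamma\Big)=t^{n(\gamma)}\,C(t)\prod_pZ^{f_p(\gamma)}(t),\qquad C(t)=\sum_nc_nt^n.
\end{equation}
The degree zero part of $L_\infty$ is $\lambda^\alpha$, so $Z_0^{\A}=C\cdot Z^a$. By Theorem~\ref{thm:points}, $C(t)=M(-t)^bM(-t^5)^c$. The theorem now follows from \eqref{eq:wall}, \eqref{eq:sp} and Lemma~\ref{lem:rational}.
\end{proof}

\section{Lines}

In this section $\omega\neq0$, and $v$ is as in Lemma~\ref{lem:types}.

\begin{proposition}\label{prop:lines}
The degree of a one-dimensional module is divisible by $5$. For each $n$, the pure modules with Hilbert polynomial $5m+n$ correspond to the following twisted sheaves.
\begin{enumerate}
\item[(I)] For each partition $\{z\},\{i,j\},\{k,l\}$ of the indices with $v_i+v_j=v_k+v_l=2v_z$ and $v_i,v_k\neq v_z$, there are $25$ line bundles on unions of five disjoint lines. These lines lie over the line joining $p_{ij}$ and $p_{kl}$.
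\item[(II)] For each pair $\{l,m\}$ with $v_l\neq v_m$, there are $25$ line bundles on the plane quintic $t_l=t_m=0$.
\item[(III)] Let $v=(0,0,0,1,4)$. For $z\in\{0,1,2\}$ and $\theta\in\PP^1$, the plane quintic $C_{z,\theta}=Y\cap\{t_z=0,\ \theta_1t_3=\theta_0t_4\}$ carries $25$ sheaves if it is smooth, and $5$ otherwise. These curves include those of \textup{(II)} with $\{l,m\}\neq\{3,4\}$.
\end{enumerate}
In the moduli space, the modules in \textup{(III)} form a smooth curve of Euler characteristic $-150$, and all the others are reduced isolated points. Each of these modules has $H^0=0$ or $H^1=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: supports.} Along the line $x_l=x_m=0$ of a commuting triple, every module has multiplicity divisible by $25$, because $\A/(u_l,u_m)$ is generically a field of degree $25$ over that line. Every other irreducible curve in $X$ meets $U$. The group $H$, of order $25$, acts freely over $U$, since $\Lambda_S+\Lambda^\perp=\Lambda$ there. An $H$-invariant cycle lying generically over $U$ thus has degree $5e$, where $e$ is the degree of the corresponding cycle on $Y/H$ with respect to $\sh O_X(1)$. This proves the divisibility. In particular, pure modules of degree $5$ are stable.

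In degree $5$ we have $e=1$. So $\tilde{\sh F}$ is torsion-free of rank one on a reduced curve $C$, and $C/H$ maps birationally onto a line $D\subset X$. Let $N$ be the set of coordinates vanishing on $D$, so that $|N|\leq2$.

Let $\xi\in\Lambda^\perp$ vanish on $N$. Lift it to an integer vector with sum zero that vanishes on $N$. Then $t^\xi$ is an invariant rational function on $C$, so $x^\xi$ is a fifth power on $D$. Hence at each point of $D$, the sum of the $\xi_i$ over the vanishing coordinates is zero in $\FF_5$. At most three coordinates vanish at a point of $X$. Taking $\xi=\one$ therefore excludes $N=\varnothing$. If $|N|=2$, we get the curves in (II).

If $N=\{z\}$, take $\xi=v-v_z\one$. The indices with $\xi_i\neq0$ must fall into pairs with opposite values of $\xi$, and the two coordinates of a pair must have a common zero on $D$. If there are two pairs, we are in case (I). A single pair occurs only for $v=(0,0,0,1,4)$ and $z\leq2$. Then the invariant function $t_3/t_4$ has constant fifth power on $C$, so it is constant, and we are in case (III).

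\emph{Step 2: case \textup{(I)}.} Over $D$ lie the $25$ lines
\[
L:\quad t_z=0,\quad t_i=-\zeta t_j,\quad t_k=-\zeta't_l\qquad(\zeta^5=\zeta'^5=1).
\]
For $h\in H$, the relation $h\cdot\xi=0$ shows that $h_i=h_j$ if and only if $h_k=h_l$. So the lines form five orbits, each of five disjoint lines. The stabilizer $K$ of a line is generated by
\begin{equation}\label{eq:K}
(h_z,h_i,h_j,h_k,h_l)=(0,1,1,-1,-1).
\end{equation}
Its preimage $\tilde K\subset\tilde H$ is abelian of order $25$. A twisted line bundle on an orbit is induced from a $\tilde K$-equivariant line bundle $\sh L$ on $L$ of degree $n-1$, and there are five with the required central character. The claim on cohomology is clear.

The self-extensions are $H^0(N_{L/Y})^K$. The invariant sections of $N_{L/\PP^4}$ are spanned by $t_j\partial_{t_i}$ and $t_l\partial_{t_k}$. They send the quintic to $5t_i^4t_j$ and $5t_k^4t_l$, which are independent on $L$. Hence $H^0(N_{L/Y})^K=0$.

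\emph{Step 3: smooth plane quintics.} A smooth curve $C$ in (II) or (III) is a Fermat curve on which $H$ acts as the full diagonal group. So $[C/H]$ is $\PP^1$ with three orbifold points of order $5$. Its Picard group is $\ZZ\oplus(\ZZ/5)^2$, and twisting by an orbifold point raises $n$ by one. Twisted line bundles exist by Tsen's theorem, and they form a torsor under this group. Thus there are $25$ for each $n$.

Both $h^0(\tilde{\sh F})$ and $h^1(\tilde{\sh F})$ are multiples of $5$. If neither is zero, Clifford's theorem bounds their sum by $g(C)+1=7$, which is impossible.

As $H^1(\sh O_C)^H=0$, the self-extensions embed in $H^0(N_{C/Y})^H$, and $N_{C/Y}=\sh O_C(1)^{\oplus2}$. In (II), a section $t_k\partial_{t_l}$ is invariant only if $\epsilon_k-\epsilon_l\in\Lambda^\perp$. This means that $v=(0,0,0,1,4)$ and $\{k,l\}=\{3,4\}$. So the modules outside (III) are rigid. In (III) the same calculation leaves one invariant section. The smooth curves $C_{z,\theta}$ form an \'etale locally trivial family of $H$-curves, so the sheaf does move with $\theta$. The moduli space is therefore smooth of dimension one there.

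\emph{Step 4: singular plane quintics.} Take $z=2$. For five values of $\theta$, the curve $C_{z,\theta}$ consists of five lines $t_0^5+t_1^5=0$ through a point $y$ fixed by $H$. The quotient $\tilde{\sh F}_y/t_0\tilde{\sh F}_y$ has length $5$. It surjects onto the fibre at $y$, which is a non-zero multiple of $V^*$. So the two coincide, and $t_1/t_0$ preserves $\tilde{\sh F}_y$. Thus $\tilde{\sh F}$ comes from the disjoint union of the lines. Their stabilizer is of the form \eqref{eq:K}. As in Step 2, $\tilde{\sh F}$ is induced from one of five line bundles $\sh L$ on a line $L$, and $H^0$ or $H^1$ vanishes.

The self-extensions are $\bigoplus_{h\in H/K}\Ext^1_Y(\sh L,h\sh L)^K$. The term $h=0$ vanishes by the calculation of Step 2. For $h\neq0$, the Koszul complex gives
\[
\Ext^1_Y(\sh L,h\sh L)=\Hom\big(\sh L|_y,(h\sh L)|_y\big)\otimes T_y(hL).
\]
The five tangent lines have the same $K$-character. The five fibres carry the five distinct characters of $\tilde K$ in $V^*$. So at most one term survives, and the tangent space has dimension at most one.

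The moduli space is projective \cite{Sim94}, so one of the five sheaves is a limit of sheaves from Step 3. Twisting by characters of $H$ shows that all five are. Hence the moduli space is a smooth curve at these points too. Its Euler characteristic is $3\big(25(2-5)+5\cdot5\big)=-150$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
We first show that $\cat L$ has no object of degree $5$. In \eqref{eq:filt}, $\sh G$ would be pure with $n(\sh G)\leq0$. If $\sh G\neq0$, it has a non-zero section, so $n(\sh G)>0$ by Proposition~\ref{prop:lines}. Thus $\sh G=0$. The quotient of $\sh T$ by its finite length part has $n>0$, so $H^1(\sh T)=0$. Then $\sh T$ is a direct summand of the object, a contradiction.

Let $M_\beta$ be the moduli space of pure modules of degree $5$ and class $\beta$. As $\chi(\beta,\alpha)=n(\beta)$, the degree $5$ part of $L_\infty$ is
\[
\sum_{n(\beta)>0}(-1)^{n(\beta)-1}\,n(\beta)\,\chi(M_\beta,\nu)\,\lambda^{\alpha+\beta}.
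\]
We have $\sum_{n>0}(-1)^{n-1}nt^n=t/(1+t)^2$. By \eqref{eq:sp}, it remains to find the vectors $f_p(\alpha+\beta)=\one-(\chi(\beta,E_{p,s}))_s$.

If $C$ does not pass over $p$, this vector is $\one$. Otherwise $C$ is smooth there. Near a point over $p$, twisted sheaves are equivariant sheaves for a cyclic stabilizer with weights $(1,1,3)$, and $C$ is a coordinate axis. Let $r,r'$ be the two normal weights. By the Koszul resolution, $(\chi(\beta,E_{p,s}))_s$ is a rotation of $\epsilon_0-\epsilon_r-\epsilon_{r'}+\epsilon_{r+r'}\in\ZZ^5$. If $C$ is tangent to the repeated weight, then $(r,r')=(1,3)$ and the factor at $p$ is $Z'$. Otherwise $(r,r')=(1,1)$ and the factor is $Z''$.

In case (I), \eqref{eq:K} shows that both $p_{ij}$ and $p_{kl}$ are special, with factor $Z'$. For the plane $t_l=t_m=0$, the stabilizer over $p_{ij}$ acts on $(t_k,t_l,t_m)$ with weights proportional to $(v_l-v_m,\ v_m-v_k,\ v_k-v_l)$. So $p_{ij}$ is not special if $v_k\in\{v_l,v_m\}$. Its factor is $Z''$ if $2v_k=v_l+v_m$, and $Z'$ in the remaining cases. A curve in (III) passes over just one special point. It is tangent there to the plane of $t_3,t_4$, so the factor is $Z'$.

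The weighted numbers of modules for each $n$ are thus as follows, where we list only the factors different from $Z$.
\[
\begin{array}{c|c|c|c}
\ell&\text{(I)}&\text{(II), not (III)}&\text{(III)}\\ \hline
0&125\,(Z')^2&250\,(Z')^2Z''&\\
2&50\,(Z')^2&100\,(Z')^2+100\,Z''&\\
3&&25\,(Z'')^3&150\,Z'
\end{array}
\]
The last entry uses $\nu=-1$ on a smooth curve. Each remaining special point contributes $Z$, and the formulas follow.
\end{proof}

For example, the generic quintic has $Z_5^{\A}=375t+12000t^2+154250t^3+\cdots$.

\section{Colored plane partitions}

\subsection{A closed formula}
Let $P_s^N$ be the part of $P_s$ coming from the plane partitions contained in $\{k<N\}$, so that $P_s^0=1$. Put $y_{s,N}=y_sy_{s-2}\cdots y_{s-2(N-1)}$. This is $\yy^{\dd(\sigma)}$ for the column $\sigma=(s,N)$.

\begin{lemma}\label{lem:T}
For $N\geq1$, we have $P_{s+2}^{N+1}P_s^{N-1}=P_{s+2}^NP_s^N-y_{s,N}(P_{s+1}^N)^2$.
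\end{lemma}

\begin{proof}
Put $r=s+2$ and $g_{kl}=\prod_{i=1}^k\prod_{j=1}^ly_{r-i-j}^{-1}$. We claim that
\begin{equation}\label{eq:minor}
\det\big(g_{k+i,l+j}P^1_{r-k-l-i-j}\big)_{0\leq i,j<N}=P^N_{r-k-l}\prod_{i=0}^{N-1}g_{k+i,l+i}.
\end{equation}
Attach the variable $y_{r+i+j}$ to the unit square with lower left corner $(i,j)$. For large $K$, consider paths with east and south steps from $(-k,K)$ to $(K,-l)$. Weight an east step by the product of the inverse variables of the squares above it, up to height $K$.

A path cuts out a Young diagram at the corner $(-k,-l)$. Its weight is the monomial of this diagram times $g_{kl}$, times a factor depending only on $k$ and a factor depending only on $l$. Paths with corners $(-k-i,-l-i)$, $0\leq i<N$, are disjoint exactly when their diagrams are nested. These diagrams are then the layers of a plane partition, with the correct colors since $3\equiv-2$. The Lindstr\"om--Gessel--Viennot lemma gives \eqref{eq:minor} as $K\to\infty$.

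Now apply the Desnanot--Jacobi identity to $(g_{kl}P^1_{r-k-l})_{0\leq k,l\leq N}$, and note that
\[
\prod_{i=0}^{N-1}\frac{g_{i,i+1}\,g_{i+1,i}}{g_{ii}\,g_{i+1,i+1}}=\prod_{i=0}^{N-1}y_{r-2i-2}=y_{s,N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
For $\sigma=(s,N)$, put $w_\sigma=y_\sigma(P^N_{s+1})^2/(P^N_sP^N_{s+2})$. Lemma~\ref{lem:T} says that
\[
\frac{P^N_s}{P^{N-1}_s}=(1-w_{s,N})^{-1}\,\frac{P^{N+1}_{s+2}}{P^N_{s+2}}.
\]
These ratios tend to $1$ as $N\to\infty$. By iteration, $P_s^N/P_s^{N-1}$ is the product of $(1-w_\tau)^{-1}$ over $\tau=(s+2j,N+j)$, $j\geq0$. These are the columns whose $N$-th letter from the end is $s$. Multiplying over $N$, we obtain
\[
w_\sigma=y_\sigma\prod_\tau(1-w_\tau)^{B_{\sigma\tau}},\qquad
\prod_sP_s^{f_s}=\prod_\tau(1-w_\tau)^{-f\cdot\dd(\tau)}.
\]

The first system determines the $w_\sigma$, and in bounded degree it involves finitely many columns. Treat the $y_\sigma$ as independent variables. Good's inversion formula \cite{Good} states that if $w_\sigma=y_\sigma\phi_\sigma(w)$ with $\phi_\sigma(0)\neq0$, then
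\[
[y^m]F(w)=[w^m]\,F\prod_\sigma\phi_\sigma^{m_\sigma}\cdot\det\Big(\delta_{\sigma\tau}-w_\tau\frac{\partial\log\phi_\sigma}{\partial w_\tau}\Big).
\]
In our case the right side is
\[
[w^m]\prod_\tau(1-w_\tau)^{-p_\tau}\cdot\det\Big(\delta_{\sigma\tau}+B_{\sigma\tau}\frac{w_\tau}{1-w_\tau}\Big).
\]
We may set $w_\tau=0$ outside the support of $m$. The entries with second index $\tau$ involve only $w_\tau$, so by multilinearity the coefficient is
\[
\det\bigg(\delta_{\sigma\tau}\binom{p_\tau+m_\tau-1}{m_\tau}+B_{\sigma\tau}\binom{p_\tau+m_\tau-1}{m_\tau-1}\bigg).
\]
The first binomial is $p_\tau/m_\tau$ times the second. Inserting the signs from \eqref{eq:Zf} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
We study the series as $t\to-1$. The key point is that the numbers of boxes of each color in a large plane partition are, up to one common parity, equidistributed modulo $2$.

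\begin{lemma}\label{lem:cancel}
There is $\delta>0$ with the following property. If $\varepsilon\in\{\pm1\}^5$ satisfies $\prod\varepsilon_s=1$ and $\varepsilon\neq\one$, then
\[
P_s(\varepsilon r)=O\big(e^{-\delta/(1-r)}\big)M(r)\qquad\text{as }r\to1^-.
\]
\end{lemma}

\begin{proof}
Give a plane partition $\pi$ probability $r^{|\pi|}/M(r)$, and let $\pi_{ij}$ be its height over $(i,j)$. Then $P_s(\varepsilon r)/M(r)$ is the expectation of $\prod\phi_{ij}(\pi_{ij})$, where $\phi_{ij}(h)=\prod_{k<h}\varepsilon_{s+i+j+3k}$. Each $\phi_{ij}$ is a non-constant function $\ZZ/5\to\{\pm1\}$, so its mean has absolute value at most $3/5$.

We use Stanley's decomposition by linear extensions \cite[\S3.15]{Sta}. Fix an enumeration of $\ZZ_{\geq0}^2$ compatible with the partial order. List the positions by decreasing height, breaking ties by this enumeration, and condition on the list. The heights along it form an arbitrary eventually zero sequence $h_1\geq h_2\geq\cdots$ with strict inequality at finitely many prescribed places. Since $|\pi|=\sum k(h_k-h_{k+1})$, the differences $h_k-h_{k+1}$ are independent. Each is geometric with ratio $r^k$, shifted by $0$ or $1$.

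Let $T_k$ be the corresponding transition operator on $L^2(\ZZ/5)$. It has norm one, and tends to the projection onto constants as $r^k\to1$. Choose $r_0<1$ so that it is within $1/10$ of this projection whenever $r^k\geq r_0$. Let $K$ be the largest even integer with $r^K\geq r_0$, and let $\phi_k$ be the function attached to the $k$-th position. Then $\|T_k\phi_kT_{k-1}\|\leq4/5$ for $2\leq k\leq K$.

Given $h_{K+1},h_{K+2},\ldots$, the expectation of $\prod_{k\leq K}\phi_k(h_k)$ is the value at $h_{K+1}$ of $T_K\phi_K\cdots T_1\phi_1$. Its absolute value is at most $\sqrt5\,(4/5)^{K/2}$. The remaining factors are signs, and $K$ has order $1/(1-r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $f\geq0$ with $|f|=5$. The coefficients of $Z^f$ are dominated by those of $M(t)^5$, so $Z^f$ is holomorphic on the unit disc. In $Z^f(-t)$, the dimension vector $\dd$ carries the sign
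\[
\theta_f(\dd)=(-1)^{f\cdot\dd+\sum_sd_sd_{s+3}}.
\]
Adding $\one$ to $\dd$ changes the exponent by $|f|+2|\dd|+5$, which is even. So $\theta_f$ is a function on $\FF_2^5/\FF_2\one$. It is therefore a linear combination of the $16$ characters $\varepsilon^{\dd}$ with $\prod\varepsilon_s=1$. By Lemma~\ref{lem:cancel},
\begin{equation}\label{eq:limit}
Z^f(-r)=\Big(\bar\theta_f+O\big(e^{-\delta/(1-r)}\big)\Big)M(r)^5,
\end{equation}
where $\bar\theta_f$ is the mean of $\theta_f$. Using the representatives $0$, $\epsilon_s$, $\epsilon_s+\epsilon_{s+1}$ and $\epsilon_s+\epsilon_{s+3}$ in $\FF_2^5$, we find
\[
\bar\theta_{\one}=\frac{1-5+5-5}{16}=-\frac14.
\]

(a) We have $Z(0)=1$, and $Z(-r)<0$ for $r$ close to $1$. So $Z$ has a zero in $(-1,0)$. Since $a>0$, so does $Z_0^{\A}$. A product $\prod(1-t^n)^{b_n}$ with $\limsup|b_n|^{1/n}\leq1$ converges and has no zero on the unit disc.

(b) By Theorems~\ref{thm:points} and~\ref{thm:lines},
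\[
g(t)=\frac{(1+t)^2}{25\,t}\cdot\frac{Z_5^{\A}}{Z_0^{\A}}
\]
is a polynomial with positive coefficients in $Z'/Z=1-8t+O(t^2)$ and $Z''/Z=1+O(t^2)$, and $Z'/Z$ occurs in it. Hence $g'(0)\neq0$. On the other hand, by \eqref{eq:limit} and $\bar\theta_{\one}\neq0$, the function $g(-r)$ differs from a constant by $O(e^{-\delta/(1-r)})$. A rational function with this property is constant. So $g$ is not rational.
\end{proof}

\end{document}
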